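\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Optimal estimation and pivotal inference for linear predictions\\ of nearly maximal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the final prediction error, the coefficient of determination and the partial autocorrelation of order $p$ of a linear process observed at $N$ time points. The classical estimator of the prediction error ceases to be $\sqrt N$-consistent when $p$ exceeds $\sqrt N$, and no degrees-of-freedom correction repairs it. We construct estimators that are asymptotically linear for all $p\le N/(\log N)^\beta$, where $\beta$ is an absolute constant. The spectral density only has to be bounded above and below, and no smoothness, summability or mixing condition is imposed. The prediction error is estimated at the locally minimax rate, which is governed by the $L^4$ norm of the prediction error filter. For continuous spectral densities this rate is $\sqrt N$, and we obtain pivotal confidence intervals and tests over the whole range of orders, as well as a confidence interval for the minimal order attaining a given accuracy. The range is optimal up to the logarithmic factor, since for $p\ge N$ there is no uniformly consistent estimator.
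\end{abstract}

\section{Introduction}

How well a time series can be forecast, and how much of its past is needed, are two basic questions of prediction theory. For a centered stationary process $(X_t)_{t\in\mathbb Z}$ and linear forecasts, both are answered by the sequence
\begin{equation}\label{Mp}
M_p=\min_{\xi_1,\dots,\xi_p\in\mathbb R}\E\Big(X_0-\sum_{i=1}^p\xi_iX_{-i}\Big)^2,\qquad M_0=\E X_0^2,
\end{equation}
which underlies the final prediction error of \citet{Akaike}. Its scale-free versions are
\[
S_p=M_p/M_0=1-R_p^2\qquad\text{and}\qquad Q_p=M_p/M_{p-1}=1-\kappa_p^2,
\]
where $R_p^2$ is the coefficient of determination and $\kappa_p$ the partial autocorrelation. Given a sample $X_1,\dots,X_N$, \citet{DK} derived pivotal confidence intervals and tests for these measures, and used them to estimate the order
\begin{equation}\label{pstar}
p^*=\min\{p\ge1\mid R_p^2\ge\nu\}
\end{equation}
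needed to reach a given accuracy $\nu\in(0,1)$. In their work $p$ and $p^*$ are fixed.

The standard theory of autoregressions of growing order stays below $\sqrt N$. It assumes $p^3/N\to0$ in \citet{Berk}, $p^2/N\to0$ in \citet{Shibata}, and similar conditions in \citet{IngWei} and \citet{JK}. For \eqref{Mp} there is a real obstacle at this point. A fitted predictor overfits by an amount of order $p/N$, which exceeds the standard error once $p\gg\sqrt N$. In Gaussian regression the factor $N/(N-p)$ removes this bias, but we shall see that no such factor exists for time series. Bounds on estimated covariance matrices \citep{XiaoWu} reach larger orders, but yield only consistency at a slower rate. Log-periodogram estimators \citep{HN} concern the limit $M_\infty$. Strong summability conditions hide the difficulty because they make distant lags irrelevant, and so they exclude the series for which a long predictor is worthwhile.

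We show that the barrier at $\sqrt N$ belongs to the estimator and not to the problem. We consider linear processes with sub-exponential innovations and a spectral density that is bounded above and below, but otherwise arbitrary. First, for all
\begin{equation}\label{range}
1\le p\le N/(\log N)^\beta,
\end{equation}
with an absolute constant $\beta$, we construct asymptotically linear estimators of $M_p$, $S_p$, $\kappa_p$ and of every bilinear form in the inverse autocovariance matrix. Second, we show that the error in estimating $M_p$ is of order $\Lambda_p/\sqrt N$, where $\Lambda_p$ is the squared $L^4$ norm of the prediction error filter, and that this order cannot be improved near any Gaussian process in the model. Third, if the spectral density is continuous, then $\Lambda_p$ is bounded, and we obtain pivotal inference for such orders and a confidence interval for a growing $p^*$. Finally, uniformly consistent estimation is impossible for $p\ge N$. To our knowledge, inference of this kind was not available for any order beyond $\sqrt N$. The results are asymptotic, and the estimators are not yet practical; see Remark~\ref{rem}(c).

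We approximate the inverse covariance matrix by a polynomial and estimate this polynomial essentially without bias. For independent data this strategy is established \citep{LNS,KV}, as are higher order bias corrections by $U$-statistics or the iterated bootstrap \citep{Robins,KZ}. These methods need independent observations, and in our model even distant parts of the trajectory can be strongly correlated. The new ingredient is a substitute for $U$-statistics that works for a single trajectory. It uses the orthogonality of disjoint frequency bands, which needs no smoothness, together with an exact moment identity for overlapping bands. The main technical result, Proposition~\ref{key}, shows that the centered statistics obey the same bounds as degenerate $U$-statistics, also for non-Gaussian innovations.

Section~\ref{sec2} defines the estimators and states their expansion. Section~\ref{sec3} contains the pivotal inference, and Section~\ref{sec4} the lower bounds. The proofs are given in the appendix.

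\section{Estimation of the final prediction error}\label{sec2}

Integrals are taken over $(-\pi,\pi]$ with respect to $d\omega/2\pi$. We write $\|u\|_r$ for the corresponding norms and $u_t$ for the Fourier coefficients of $u$. The $q$th moment norm of a random variable is $\|\cdot\|_{L^q}$, and $\|\cdot\|$ is the operator norm. A vector $x\in\mathbb R^{p+1}$ is identified with the polynomial $\sum_{j=0}^px_je^{ij\omega}$. Accordingly, $\|\cdot\|_2$ also denotes the Euclidean norm of vectors and arrays.

Let
\[
X_t=\sum_{j\in\mathbb Z}\theta_j\varepsilon_{t-j},\qquad \Theta(\omega)=\sum_{j\in\mathbb Z}\theta_je^{ij\omega},\qquad f=|\Theta|^2,
\]
where the $\theta_j$ are real and the $\varepsilon_t$ are i.i.d.\ with mean $0$ and variance $1$. For $K\ge2$, let $\mathcal P_K$ be the class of these processes with
\begin{equation}\label{class}
1/K\le f\le K\quad\text{a.e.},\qquad \|\varepsilon_0\|_{L^m}\le Km\quad\text{for all }m\ge1.
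\end{equation}
It contains every centered stationary Gaussian process with $1/K\le f\le K$ (take $\Theta=\sqrt f$). Constants $C$ depend only on $K$ unless stated otherwise.

Put $\gamma_h=\E X_0X_h=\int e^{ih\omega}f$. For $z\in\mathbb R^{p+1}$ let $G(z)=(z_{|i-j|})_{i,j=0}^p$. The matrix $G_p=G(\gamma_0,\dots,\gamma_p)$ has its spectrum in $[1/K,K]$. With unit vectors $e_0,\dots,e_p$,
\begin{equation}\label{inv}
e_0^\top G_p^{-1}e_0=1/M_p,\qquad e_0^\top G_p^{-1}e_p=-\kappa_p/M_p .
\end{equation}
The prediction error filter is $A_p=M_pG_p^{-1}e_0=(1,-\xi_1,\dots,-\xi_p)^\top$, with the minimizers $\xi_i$ in \eqref{Mp}. We set
\[
\Lambda_p=\|A_p\|_4^2,\qquad\text{so that}\quad 1\le\Lambda_p\le C\sqrt p .
\]

\paragraph{Estimating polynomials in the autocovariances.} For large $N$ let
\[
\ell=\log N,\quad k=\lceil\ell^3\rceil,\quad n=\lfloor N/\ell^{10}\rfloor,\quad L=\lceil N/\ell\rceil,\quad \cT=\{L+1,\dots,N-L\}.
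\]
Let $\phi$ be the convolution of $1_{[-1/2,1/2]}$ with the probability density proportional to $\exp(-1/(1-4x^2))$ on $(-1/2,1/2)$. Then $\phi\ge0$ is supported in $[-1,1]$ and its integer translates sum to one. Its Fourier transform is $O(\exp(-c_0|x|^{1/2}))$ for some $c_0>0$. Define
\[
\omega_c=c\pi/n,\qquad \phi_c(\omega)=\phi(n\omega/\pi-c),\qquad \cC=\{3,\dots,n-3\}.
\]

For $c=(c_1,\dots,c_j)\in\cC^j$, join two indices $i,i'$ if $|c_i-c_{i'}|\le5$, and call the connected components $J\subset\{1,\dots,j\}$ the \emph{clusters} of $c$. Let $\chi_J$ be the sum of the $\phi_{c'}$ with $\min_Jc_i-2\le c'\le\max_Jc_i+2$. Then $\chi_J=1$ within distance $\pi/n$ of the support of each $\phi_{c_i}$, $i\in J$. The functions $\chi_J$ are supported in intervals of $[0,\pi]$ with disjoint interiors.

For $u\in L^2$ let $Z_s(u)=\sum_tu_tX_{s-t}$. For bounded functions $\psi_i$ supported in the support of $\phi_{c_i}$, define
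\begin{equation}\label{uc}
u_c(\psi_1,\dots,\psi_j)=\prod_{\text{clusters }J}\Bigg(\frac1{|\cT|}\sum_{s\in\cT}\frac{\overline{Z_s(\chi_J)}^{\,|J|}}{|J|!}\prod_{i\in J}Z_s(\psi_i)\Bigg).
\end{equation}
If $u,v$ are supported in $[0,\pi]$, then $\E Z_s(u)Z_{s'}(v)=0$ and $\E Z_s(u)\overline{Z_{s'}(v)}=\int u\bar vfe^{i(s'-s)\omega}$. For Gaussian innovations the factors in \eqref{uc} are therefore independent, and Isserlis' formula gives
\begin{equation}\label{unb}
\E\, u_c(\psi_1,\dots,\psi_j)=\prod_{i=1}^j\int\psi_if ,
\end{equation}
however rough $f$ may be. This extends the familiar fact that the $j$th power of an exponential periodogram ordinate, divided by $j!$, is unbiased for the $j$th power of its mean.

We define a linear map $U$ on polynomials in $z_0,\dots,z_p$ by $U[1]=1$ and
\begin{equation}\label{U}
U[z_{h_1}\cdots z_{h_j}]=\sum_{c\in\cC^j}u_c\big(2\phi_{c_1}\cos(h_1\,\cdot),\dots,2\phi_{c_j}\cos(h_j\,\cdot)\big).
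\end{equation}
Let $U_N$ be the same map with each $Z_s(u)$ replaced by $\sum_{|t|\le L}u_tX_{s-t}$. It depends only on $X_1,\dots,X_N$.

\paragraph{The estimators.} For $x,y\in\mathbb R^{p+1}$ we estimate $x^\top G_p^{-1}y$ by
\[
\widetilde H(x,y)=\re U_N[P_{x,y}],\qquad P_{x,y}(z)=\frac1\ell\sum_{m=0}^kx^\top\big(I-G(z)/\ell\big)^my .
\]
This does not require knowledge of $K$. For a real even trigonometric polynomial $g$ of degree at most $p$, let
\[
\LL(g)=\frac1{|\cT|}\sum_{s\in\cT}X_sZ_s(g)-\int gf .
\]
This is a centered linear combination of empirical autocovariances.

\begin{theorem}\label{main}
There is an absolute constant $\beta$ such that the following holds for every $K$ and all $N\ge N_0(K)$. For every process in $\mathcal P_K$, every $p$ as in \eqref{range}, all $x,y\in\mathbb R^{p+1}$ and all even $q\le\ell$,
\[
\big\|\widetilde H(x,y)-x^\top G_p^{-1}y+\LL(\re\bar vw)\big\|_{L^q}\le\frac{Cq^6}{\ell^5}\,\frac{\|v\|_4\|w\|_4}{\sqrt N},
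\]
where $v=G_p^{-1}x$ and $w=G_p^{-1}y$.
\end{theorem}

Guided by \eqref{inv}, put $\bar\gamma_0=|\cT|^{-1}\sum_{s\in\cT}X_s^2$ and
\[
\widetilde M_p=\frac1{\max\{\widetilde H(e_0,e_0),1/\ell\}},\qquad
\widetilde S_p=\frac{\widetilde M_p}{\max\{\bar\gamma_0,1/\ell\}},\qquad
\widetilde\kappa_p=-\widetilde M_p\widetilde H(e_0,e_p).
\]
The corresponding influence functions are
\[
g_M=|A_p|^2,\qquad g_S=\frac{|A_p|^2-S_p}{\gamma_0},\qquad g_\kappa=\frac{\re(e^{-ip\omega}A_p^2)+\kappa_p|A_p|^2}{M_p}.
\]

\begin{corollary}\label{cor}
Let $\vartheta\in\{M,S,\kappa\}$. Uniformly over $\mathcal P_K$ and the orders \eqref{range}, for large $N$,
\[
\big\|\widetilde\vartheta_p-\vartheta_p-\LL(g_\vartheta)\big\|_{L^2}\le\frac{C\Lambda_p}{\ell^5\sqrt N},\qquad
\E(\widetilde\vartheta_p-\vartheta_p)^2\le\frac{C\Lambda_p^2}N .
\]
Moreover, $\max_p|\widetilde\vartheta_p-\vartheta_p|/\Lambda_p=O_\Prob(\ell^6/\sqrt N)$, where the maximum is over \eqref{range}.
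\end{corollary}

We call a class $\mathcal R\subset\mathcal P_K$ \emph{regular} if its spectral densities are equicontinuous and $\sup_{\mathcal R}\sum_{|j|>m}\theta_j^2\to0$ as $m\to\infty$. No rates are required. In particular, any single process in $\mathcal P_K$ with a continuous spectral density forms a regular class.

\begin{lemma}\label{bdd}
If $\mathcal R$ is regular, then $\sup_{\mathcal R}\sup_p\|A_p\|_8<\infty$. In particular, $\Lambda_p$ is bounded.
\end{lemma}

Bounds of this type are known for orthogonal polynomials \citep{DR}. We include a short proof of the uniform version.

\begin{remark}\label{rem}\leavevmode
\begin{itemize}
\item[(a)] The filter $A_p$ is the reversed monic orthogonal polynomial for the weight $f$, so the size of $\Lambda_p$ is an instance of Steklov's problem. By a result of Nazarov \citep[Theorem~2.1]{Denisov}, $\Lambda_p$ is bounded whenever $\sup f/\inf f$ is close to one. On the other hand, \citet[Theorem~3.1]{Denisov} constructs weights $1\le f\le T$ with $\|A_p\|_\infty\ge c_Tp^{1/2-c_1T^{-1/4}}$, where $c_1$ is absolute. Since $\Lambda_p\ge\|A_p\|_\infty^2/\sqrt{2p+1}$, for large $T$ the factor $\Lambda_p$ can grow polynomially. Theorem~\ref{lower} shows that it cannot be removed.
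\item[(b)] Compared with \citet{DK}, we drop the condition $\sum_jj|\theta_j|<\infty$, but assume a lower bound on $f$ and more moments. For fixed $p$, our estimators have the same linear term as theirs, up to boundary effects.
\item[(c)] We have not optimized the powers of $\log N$, and $\beta$ is large. A direct evaluation of $\widetilde H$ takes $\exp(O(\log^4N))$ operations. The construction identifies what is statistically possible, and we make no claim about moderate sample sizes. A polynomial-time version, and the orders between \eqref{range} and $(1-\epsilon)N$, are left open.
\end{itemize}
\end{remark}

\section{The measures $M_p$, $S_p$ and the partial autocorrelation}\label{sec3}

We use the self-normalizer of \citet{DK} on a fixed grid; the underlying principle goes back to \citet{Lobato} and \citet{Shao}. Fix an integer $r\ge2$, and let $\widetilde\vartheta_p^{(i)}$ be the estimator computed from the first $\lfloor iN/r\rfloor$ observations. With a standard Brownian motion $\mathbb B$, define
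\[
\widehat V_{\vartheta_p}=\frac1r\sum_{i=1}^r\frac ir\big|\widetilde\vartheta^{(i)}_p-\widetilde\vartheta_p\big|,\qquad
W_r=\frac{\mathbb B(1)}{r^{-1}\sum_{i=1}^r|\mathbb B(i/r)-(i/r)\mathbb B(1)|}.
\]
The law of $W_r$ is continuous and symmetric, and $q_\alpha$ denotes its $\alpha$-quantile. Let $p_N=\lfloor N/\ell^{\beta+1}\rfloor$.

\begin{theorem}\label{pivot}
Let $\mathcal R$ be regular, $\delta>0$ and $\vartheta\in\{M,S,\kappa\}$. Then
\[
\sup_{t\in\mathbb R}\bigg|\Prob\bigg(\frac{\widetilde\vartheta_p-\vartheta_p}{\widehat V_{\vartheta_p}}\le t\bigg)-\Prob(W_r\le t)\bigg|\longrightarrow0
\]
uniformly over the processes in $\mathcal R$ and the orders $1\le p\le p_N$. For $\vartheta=M$ we require $\Var(\varepsilon_0^2)\ge\delta$, and for $\vartheta=S$ we require $R_p^2\ge\delta$. For $\vartheta=\kappa$ there is no restriction.
\end{theorem}

\subsection{Confidence intervals and relevant hypotheses}

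Under the conditions of Theorem~\ref{pivot}, the interval
\begin{equation}\label{ci}
\big[\widetilde\vartheta_p-q_{1-\alpha/2}\widehat V_{\vartheta_p},\ \widetilde\vartheta_p+q_{1-\alpha/2}\widehat V_{\vartheta_p}\big]
\end{equation}
has asymptotic coverage $1-\alpha$, uniformly in $p\le p_N$. By Corollary~\ref{cor} and Lemma~\ref{bdd}, its length is $O_\Prob(N^{-1/2})$. Intervals for $R_p^2$ and $Q_p$ follow by transformation.

For $\Delta\in(0,1)$, reject $H_0:S_p\ge\Delta$ when $\widetilde S_p<\Delta+q_\alpha\widehat V_{S_p}$. This test has uniform asymptotic level $\alpha$: apply Theorem~\ref{pivot} if $S_p\le(1+\Delta)/2$, and Corollary~\ref{cor} otherwise. Its power tends to one whenever $\sqrt N(\Delta-S_p)\to\infty$.

\subsection{A confidence interval for the order}

Let $[l_p,u_p]$ be the interval for $R_p^2$ obtained from \eqref{ci}, and put
\[
\underline p=\min\{p\le p_N\mid u_p\ge\nu\},\qquad \overline p=1+\max\{p\le p_N\mid l_p<\nu\},
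\]
with $\min\emptyset=p_N+1$ and $\max\emptyset=0$.

\begin{corollary}\label{order}
Uniformly over the processes in a regular class for which the order \eqref{pstar} satisfies $p^*\le p_N$,
\[
\Prob(\underline p\le p^*\le\overline p)\ge1-\alpha-o(1),\qquad
\max_{\underline p\le p<\overline p}|R_p^2-\nu|=O_\Prob(\ell^6/\sqrt N).
\]
\end{corollary}

Thus the interval leaves undecided only those orders whose accuracy is almost exactly $\nu$.

\section{Lower bounds}\label{sec4}

In this section the process is Gaussian, $\E_f$ refers to the spectral density $f$, and infima are over all estimators based on $X_1,\dots,X_N$.

\begin{theorem}\label{lower}\leavevmode
\begin{itemize}
\item[(a)] Let $1/K\le f_0\le K$ and $1\le p\le N$. There is a spectral density $f_1$ with $1/(2K)\le f_1\le K$ and $\|f_1-f_0\|_\infty\le\sqrt{p/N}$ such that
\[
\inf_{\check M}\max_{f\in\{f_0,f_1\}}\frac{\E_f(\check M-M_p(f))^2}{\Lambda_p(f)^2}\ge\frac1{CN}.
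\]
\item[(b)] For all $p,N\ge1$ and $\vartheta\in\{M,S,\kappa\}$,
\[
\inf_{\check\vartheta}\sup_f\E_f(\check\vartheta-\vartheta_p(f))^2\ge\frac1{C\max\{N-p,1\}},
\]
where $f$ ranges over $1+2\rho\cos(p\omega)$, $1/8\le\rho\le1/4$. For these densities $\Lambda_p\le2$.
\end{itemize}
\end{theorem}

By (a), the risk bound for $\widetilde M_p$ is sharp at every $f_0$. By (b), Corollary~\ref{cor} cannot extend to orders with $p/N\to1$.

Finally, consider the usual estimator $\widehat M_p$, obtained by inserting $\widehat\gamma_h=N^{-1}\sum_{t\le N-h}X_tX_{t+h}$ into \eqref{inv}.

\begin{proposition}\label{plug}
Let $p/\sqrt N\to\infty$, $p\log N/N\to0$, and $f(\omega)=1+2\rho\cos((2p+1)\omega)$ with fixed $\rho\in[0,1/4]$. Then $M_p=\Lambda_p=1$, but
\[
\widehat M_p=1-\big(1+2\rho^2+o_\Prob(1)\big)\frac pN .
\]
Hence no multiple of $\widehat M_p$ by a factor depending only on $N$ and $p$ is $\sqrt N$-consistent for both $\rho=0$ and $\rho=1/4$.
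\end{proposition}

{\footnotesize
\begin{thebibliography}{99}
\bibitem[Akaike(1969)]{Akaike} Akaike, H. (1969). Fitting autoregressive models for prediction. \emph{Ann. Inst. Statist. Math.} 21, 243--247.
\bibitem[Berk(1974)]{Berk} Berk, K. N. (1974). Consistent autoregressive spectral estimates. \emph{Ann. Statist.} 2, 489--502.
\bibitem[Denisov(2016)]{Denisov} Denisov, S. (2016). The growth of polynomials orthogonal on the unit circle with respect to a weight $w$ that satisfies $w,w^{-1}\in L^\infty(\mathbb T)$. arXiv:1611.00267.
\bibitem[Denisov and Rush(2016)]{DR} Denisov, S. and K. Rush (2016). Orthogonal polynomials on the circle for the weight $w$ satisfying conditions $w,w^{-1}\in\mathrm{BMO}$. arXiv:1601.03367.
\bibitem[Dette and K\"uhnert(2025)]{DK} Dette, H. and S. K\"uhnert (2025). Pivotal inference for linear predictions in stationary processes. arXiv:2508.21025.
\bibitem[Gohberg and Semencul(1972)]{GS} Gohberg, I. and A. Semencul (1972). On the inversion of finite Toeplitz matrices and their continuous analogs. \emph{Mat. Issled.} 7, 201--223.
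\bibitem[Hannan and Nicholls(1977)]{HN} Hannan, E. J. and D. F. Nicholls (1977). The estimation of the prediction error variance. \emph{J. Amer. Statist. Assoc.} 72, 834--840.
\bibitem[Ing and Wei(2005)]{IngWei} Ing, C.-K. and C.-Z. Wei (2005). Order selection for same-realization predictions in autoregressive processes. \emph{Ann. Statist.} 33, 2423--2474.
\bibitem[Jirak and K\"ostenberger(2024)]{JK} Jirak, M. and G. K\"ostenberger (2024). Sharp oracle inequalities and universality of the AIC and FPE. arXiv:2406.13513.
\bibitem[Koltchinskii and Zhilova(2021)]{KZ} Koltchinskii, V. and M. Zhilova (2021). Estimation of smooth functionals in normal models: bias reduction and asymptotic efficiency. \emph{Ann. Statist.} 49, 2577--2610.
\bibitem[Kong and Valiant(2018)]{KV} Kong, W. and G. Valiant (2018). Estimating learnability in the sublinear data regime. \emph{Adv. Neural Inf. Process. Syst.} 31.
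\bibitem[Lepski et~al.(1999)]{LNS} Lepski, O., A. Nemirovski and V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.
\bibitem[Lobato(2001)]{Lobato} Lobato, I. N. (2001). Testing that a dependent process is uncorrelated. \emph{J. Amer. Statist. Assoc.} 96, 1066--1076.
\bibitem[Peccati and Taqqu(2011)]{PT} Peccati, G. and M. S. Taqqu (2011). \emph{Wiener Chaos: Moments, Cumulants and Diagrams}. Springer.
\bibitem[Robins et~al.(2008)]{Robins} Robins, J., L. Li, E. Tchetgen and A. van der Vaart (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 335--421.
\bibitem[Shao(2010)]{Shao} Shao, X. (2010). A self-normalized approach to confidence interval construction in time series. \emph{J. R. Stat. Soc. B} 72, 343--366.
\bibitem[Shibata(1980)]{Shibata} Shibata, R. (1980). Asymptotically efficient selection of the order of the model for estimating parameters of a linear process. \emph{Ann. Statist.} 8, 147--164.
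\bibitem[Tsybakov(2009)]{Tsy} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem[Xiao and Wu(2012)]{XiaoWu} Xiao, H. and W. B. Wu (2012). Covariance matrix estimation for stationary time series. \emph{Ann. Statist.} 40, 466--493.
\end{thebibliography}}

\appendix
\section{Appendix}

We start with three auxiliary results. For a square summable complex sequence $b$, let $\varepsilon(b)=\sum_tb(t)\varepsilon_t$, and write $\langle b,b'\rangle=\sum_tb(t)b'(t)$. Whatever the law of $\varepsilon_0$, we use the Gaussian Wick product
\[
I_m(b_1\otimes\dots\otimes b_m)=\sum_{\mathcal M}\prod_{\{l,l'\}\in\mathcal M}\big(-\langle b_l,b_{l'}\rangle\big)\prod_{l\text{ unmatched}}\varepsilon(b_l),
\]
where $\mathcal M$ runs over the partial matchings of $\{1,\dots,m\}$. We extend $I_m$ linearly to finite sums $Q$ of such tensors, and call the $m$ arguments of $Q$ its \emph{legs}. Let $\pi$ be a possibly empty family of disjoint sets of legs, called blocks, each of size at least three. The array $\tr_\pi Q$ is obtained by setting the arguments in each block equal and summing over their common value. The following lemma is a consequence of the standard diagram formula \citep[see][]{PT}.

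\begin{lemma}\label{wick}
For even $q$, we have $\|I_m(Q)\|_{L^q}\le(Kq^3m^3)^m\max_\pi\|\tr_\pi Q\|_2$.
\end{lemma}

\begin{proof}
Expand $\E|I_m(Q)|^q$ by the moment--cumulant formula. This gives a sum over partitions of the $qm$ legs of $q$ copies of $Q$ or $\bar Q$, with one summation variable per block. Singletons contribute zero. Partitions having a two-element block inside one copy cancel, by the signs in the definition of $I_m$. There are at most $(qm)^{qm}$ partitions, and the cumulants of $\varepsilon_0$ satisfy $|\cum_r|\le r^r\E|\varepsilon_0|^r\le(Kr^2)^r$.

For a given partition, sum first over the blocks inside a single copy. This produces $q$ arrays of the form $\tr_\pi Q$ or their conjugates. Every remaining variable occurs in at least two of them. Apply H\"older's inequality to one variable at a time, using that the $r$-norm of a sequence is at most its $2$-norm for $r\ge2$. This bounds the remaining sum by the product of the $q$ Euclidean norms.
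\end{proof}

The case $m=2$ concerns centered quadratic forms, and there only $\pi=\emptyset$ occurs. We have $Z_s(u)=\varepsilon(b)$ with $b(t)=\int u\Theta e^{i(t-s)\omega}$. Hence, with $D(x)=\sum_{s\in\cT}e^{-isx}$, Parseval's identity gives for any finite sum $Y=\sum_c\sum_{s\in\cT}Z_s(u^{c})\overline{Z_s(v^{c})}$
\begin{equation}\label{quad}
\|Y-\E Y\|_{L^q}^2\le Cq^{12}\iint|D(\omega-\omega')|^2\Big|\sum_cu^{c}(\omega)\overline{v^{c}(\omega')}\Big|^2f(\omega)f(\omega').
\end{equation}
Since $\int|D|^2=|\cT|$, it follows that
\begin{equation}\label{Lg}
\|\LL(g)\|_{L^q}\le Cq^6\|g\|_2/\sqrt N .
\end{equation}

Next, let $f^\circ(\omega)=f(\omega)\sum_{c\in\cC}\phi_c(|\omega|)$ and $\gamma_h^\circ=\int e^{ih\omega}f^\circ=\sum_{c\in\cC}\int2\phi_c\cos(h\,\cdot)f$. We have $0\le f^\circ\le f$, and the set $\{f^\circ\ne f\}$ has measure at most $6/n$.

\begin{proposition}\label{key}
There is an absolute constant $\beta_0\ge1$ such that for $p<n$, $j\ge1$, even $q$ and every form $P(z)=\sum_{h\in\{0,\dots,p\}^j}a_hz_{h_1}\cdots z_{h_j}$,
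\[
\big\|U[P(\,\cdot-\gamma^\circ)]\big\|_{L^q}\le(Cqj)^{\beta_0j}\,n^{-j/2}\,\|a\|_2 .
\]
\end{proposition}

\begin{proof}
We write $\lesssim$ for inequality up to a factor $(Cqj)^{C'j}$ with an absolute constant $C'$.

\emph{Step 1: reduction to a Bessel inequality.} Define the multilinear expression
\[
u_c^0(\psi_1,\dots,\psi_j)=\sum_{I\subset\{1,\dots,j\}}u_{c_I}\big((\psi_i)_{i\in I}\big)\prod_{i\notin I}\Big(-\int\psi_if\Big),
\]
where $c_I=(c_i)_{i\in I}$ and $u_{c_\emptyset}=1$. Then $U[\prod_i(z_{h_i}-\gamma^\circ_{h_i})]$ is the right side of \eqref{U} with $u^0_c$ in place of $u_c$. We claim that for all weights $w_c$, and all functions $\psi_{i,c'}$ that are bounded by $1$ and supported in the support of $\phi_{c'}$,
\begin{equation}\label{bessel}
\Big\|\sum_{c\in\cC^j}w_c\,n^ju_c^0(\psi_{1,c_1},\dots,\psi_{j,c_j})\Big\|_{L^q}\lesssim\|w\|_2 .
\end{equation}

To see that this suffices, put $\Phi(x_1,\dots,x_j)=\sum_ha_h\prod_i2\cos(h_ix_i)$, so that $\|\Phi\|_2\le2^j\|a\|_2$. Let $\phi_{c',m}(\omega)=(n\omega/\pi-c')^m\phi_{c'}(\omega)$, which is bounded by $1$. Expanding each cosine about $\omega_{c_i}$ gives, in multi-index notation,
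\[
U[P(\,\cdot-\gamma^\circ)]=\sum_{m\in\mathbb N_0^j}\frac{(\pi/n)^{|m|}}{m!}\sum_{c\in\cC^j}\partial^m\Phi(\omega_{c_1},\dots,\omega_{c_j})\,u_c^0(\phi_{c_1,m_1},\dots,\phi_{c_j,m_j}).
\]
Since $p<n$, Parseval's identity on the grid of $2n$ points shows that
\[
\sum_c|\partial^m\Phi(\omega_{c_1},\dots,\omega_{c_j})|^2\le(2n)^jp^{2|m|}\|\Phi\|_2^2 .
\]
Apply \eqref{bessel} for each $m$. The sum over $m$ contributes the factor $e^{\pi jp/n}\le e^{\pi j}$, and the proposition follows.

\emph{Step 2: reduction to Wick products.} The \emph{type} of $c$ consists of its clusters $J_1,\dots,J_r$ and the offsets $c_i-d_\nu$, $i\in J_\nu$, where $d_\nu=\min_{J_\nu}c_i$. There are at most $(6j^2)^j$ types, so it suffices to prove \eqref{bessel} for one type. Then $c$ is determined by $d=(d_1,\dots,d_r)$.

Every cluster of $c_I$ lies in a cluster of $c$. Hence $n^ju_c^0=\prod_\nu n^{|J_\nu|}u^0_{c_{J_\nu}}$, and the $\nu$th factor depends on $d$ only through $d_\nu$. This factor is an average, over time indices, of a sum of $2^{|J_\nu|}$ terms. Each term is a scalar of modulus at most $K^{|J_\nu|}$, times a product of an even number, at most $2|J_\nu|$, of variables $\sqrt nZ_s(u)$ or $\sqrt n\,\overline{Z_s(u)}$. Here $|u|\le1$, and $u$ is supported in the support of $\chi_{J_\nu}$, which has measure at most $3j/n$. Each such variable is therefore of the form $\varepsilon(b)$, where
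\begin{equation}\label{legs}
\|b\|_2^2\le3Kj,\qquad \max_t|b(t)|\le3j\sqrt{K/n},
\end{equation}
and the Fourier series of $b$ is supported within distance $6j\pi/n$ of $\pm\omega_{d_\nu}$. The sign depends only on whether the variable is conjugated.

Expand each product into Wick products. The constant term of the $\nu$th factor depends only on covariances and equals its expectation for Gaussian innovations. By \eqref{unb}, it is zero. All other terms are Wick products with at least two legs. Moreover, $\langle b,b'\rangle=0$ for legs from different clusters, so a product of Wick products from different clusters is again a Wick product. The number of terms is $\lesssim1$, and their list does not depend on $d$. By the triangle inequality, it suffices to bound $I_m(Q)$ for
\[
Q=\sum_dw'_d\bigotimes_{\nu=1}^r\bigotimes_{l=1}^{m_\nu}b_{\nu,l,d_\nu},\qquad m_\nu\ge2,\quad m=\sum_\nu m_\nu\le2j .
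\]
Here $|w'_d|\lesssim|w_c|$ if $d$ corresponds to a tuple $c$ of the given type, and $w'_d=0$ otherwise. By Lemma~\ref{wick}, it remains to show that $\|\tr_\pi Q\|_2\lesssim\|w'\|_2$ for every $\pi$.

\emph{Step 3: partial traces.} Let $F$ be the set of those $\nu$ all of whose legs lie in blocks of $\pi$. Write $d_F=(d_\nu)_{\nu\in F}$ and $d'=(d_\nu)_{\nu\notin F}$. Then
\[
\tr_\pi Q=\sum_{d'}\Big(\sum_{d_F}w'_d\,\tau(d)\Big)Y_{d'},\qquad
\tau(d)=\prod_{B\in\pi}\sum_t\prod_{(\nu,l)\in B}b_{\nu,l,d_\nu}(t),
\]
where $Y_{d'}$ is the tensor product of the remaining legs. We have $\|Y_{d'}\|_2\lesssim1$. Each $\nu\notin F$ has a remaining leg, so two such tensors are orthogonal if their indices differ by at least $12j$ in some coordinate. The Schur test and the Cauchy--Schwarz inequality give
\[
\|\tr_\pi Q\|_2^2\lesssim\|w'\|_2^2\,\max_{d'}\sum_{d_F}|\tau(d)|^2 .
\]

Fix $d'$. By \eqref{legs}, the sum belonging to a block $B$ has squared modulus at most $(Cj)^{2|B|}n^{2-|B|}$. Let $m(B)$ be the number of legs in $B$ that belong to clusters in $F$. Then $2-|B|\le-m(B)/2$, except when $|B|=m(B)=3$. In that case we call $B$ \emph{critical}, and $2-|B|=-m(B)/2+1/2$. If there are $t_0$ critical blocks, we obtain
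\begin{equation}\label{tau}
|\tau(d)|^2\lesssim n^{\,t_0/2-\sum_{\nu\in F}m_\nu/2}.
\end{equation}

By the location of the Fourier supports, the sum belonging to a critical block vanishes unless the corresponding signed sum $\pm d_\nu\pm d_{\nu'}\pm d_{\nu''}$ lies within $18j$ of $2n\mathbb Z$. After collecting equal variables, one of them has coefficient $\pm1$ or $\pm3$. Given the others, this variable has at most $Cj$ admissible values.

Choose a critical block and such a variable $d_{\nu_1}$. Discard all critical blocks that contain a leg of $\nu_1$; there are at most $m_{\nu_1}$ of them. Repeat until no critical block is left. This yields distinct $\nu_1,\dots,\nu_s\in F$ with $t_0\le\sum_im_{\nu_i}$, and the $i$th chosen constraint does not involve $d_{\nu_1},\dots,d_{\nu_{i-1}}$. Now choose first the other coordinates of $d_F$, and then $d_{\nu_s},\dots,d_{\nu_1}$ in this order. This shows that at most $(Cj)^sn^{|F|-s}$ values of $d_F$ have $\tau(d)\ne0$. Together with \eqref{tau}, the total exponent of $n$ is at most
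\[
|F|-s+\sum_{i=1}^s\frac{m_{\nu_i}}2-\sum_{\nu\in F}\frac{m_\nu}2=\sum_{\nu\in F\setminus\{\nu_1,\dots,\nu_s\}}\Big(1-\frac{m_\nu}2\Big)\le0 .
\]
Thus $\sum_{d_F}|\tau(d)|^2\lesssim1$, which proves \eqref{bessel}.
\end{proof}

\begin{lemma}\label{chain}
The form $z\mapsto x^\top G(z)R_1G(z)\cdots R_{j-1}G(z)y$, with real matrices $R_i$, has a coefficient array $a$ with
\[
\|a\|_2\le2^{j/2}(p+1)^{(j-1)/2}\|x\|_4\|y\|_4\prod_i\|R_i\| .
\]
\end{lemma}

\begin{proof}
Write $G(z)=\sum_{|h|\le p}z_{|h|}E_h$, where $E_h=(1_{\{i-i'=h\}})_{i,i'}$. The array $a$ arises from $a'_h=x^\top E_{h_1}R_1\cdots E_{h_j}y$ by summing over the signs of the $h_i$. Hence $\|a\|_2^2\le2^j\|a'\|_2^2$.

With $e(\omega)=(e^{im\omega})_{m=0}^p$ we have $\sum_he^{ih\omega}E_h=e(\omega)e(\omega)^*$. By Parseval's identity, $\|a'\|_2^2$ is the $j$-fold integral of
\[
|x(\omega_1)|^2\prod_{i=1}^{j-1}|e(\omega_i)^*R_ie(\omega_{i+1})|^2\;|y(\omega_j)|^2 .
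\]
The integral of the $i$th kernel over either of its variables is at most $(p+1)\|R_i\|^2$. By the Schur test, this also bounds its operator norm on $L^2$. The two end factors have $L^2$ norms $\|x\|_4^2$ and $\|y\|_4^2$.
\end{proof}

We also use the following consequences of the Cauchy--Schwarz inequality, valid for $x\in\mathbb R^{p+1}$:
\begin{equation}\label{nik}
\|x\|_\infty\le(p+1)^{1/2}\|x\|_2,\qquad \|x\|_4\le(p+1)^{1/4}\|x\|_2,\qquad \|x\|_\infty\le(2p+1)^{1/4}\|x\|_4 .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Take $\beta=16\beta_0+30$. We may assume $\|x\|_2=\|y\|_2=1$. Then $\Lambda:=\|v\|_4\|w\|_4\ge K^{-2}$, so errors of order $1/N$ are negligible.

\paragraph{Step 1: truncation of the filters.} The filters that occur in $U[P_{x,y}]$ are $2\phi_c\cos(h\,\cdot)$ with $h\le p\le L/2$, and sums of at most $6k$ functions $\phi_c$. Since $L/n\ge\ell^9$, the decay of the Fourier transform of $\phi$ gives for each of them
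\[
\sum_t|u_t|\le Ck,\qquad \sum_{|t|>L}|u_t|\le Ck\exp(-c_1\ell^{9/2}),
\]
with an absolute $c_1>0$. By Lemma~\ref{wick}, $\|X_0\|_{L^m}\le Cm^3$. H\"older's inequality then shows that truncation changes each $u_c$ by at most $\exp(C\ell^4-c_1\ell^{9/2})$ in $L^q$. The number of tuples $c$ and the sum of the absolute coefficients of $P_{x,y}$ are both at most $\exp(C\ell^4)$. Thus $\|U_N[P_{x,y}]-U[P_{x,y}]\|_{L^q}\le1/N$ for large $N$.

\paragraph{Step 2: the omitted frequencies.} Let $G^\circ=G(\gamma^\circ)$. For all $a,b\in\mathbb R^{p+1}$,
\begin{equation}\label{edge}
|a^\top(G_p-G^\circ)b|\le6K\|a\|_\infty\|b\|_\infty/n .
\end{equation}
Hence $\|G_p-G^\circ\|\le Cp/n$, and $G^\circ$ has its spectrum in $[1/(2K),K]$. Put $H^\circ=(G^\circ)^{-1}$, $v^\circ=H^\circ x$ and $w^\circ=H^\circ y$. Since $v^\circ-v=H^\circ(G_p-G^\circ)v$, the bounds \eqref{nik} and \eqref{edge} give $\|v^\circ-v\|_4\le C(p/n)\|v\|_4$. The same holds for $w$. With $g=\re\bar vw$ and $g^\circ=\re\overline{v^\circ}w^\circ$, we obtain
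\begin{gather}
\|v^\circ\|_4\|w^\circ\|_4\le C\Lambda,\qquad \|g^\circ-g\|_2\le C\Lambda p/n\le C\Lambda\ell^{-10},\label{gg}\\
|x^\top H^\circ y-x^\top G_p^{-1}y|=|v^{\circ\top}(G_p-G^\circ)w|\le C\Lambda\sqrt p/n\le C\Lambda\ell^{-5}N^{-1/2}.\label{bias}
\end{gather}

\paragraph{Step 3: the higher order terms.} Let
\[
\eta=(Cqk)^{\beta_0}\sqrt{2(p+1)/n}\le C\ell^{4\beta_0+5}\sqrt{p/N},
\]
so that $\eta\le1/(4K)$ for large $N$. Proposition~\ref{key} and Lemma~\ref{chain} show, for $1\le j\le k$ and $E=G(\,\cdot-\gamma^\circ)$, that
\begin{equation}\label{word}
\big\|U[a^\top ER_1E\cdots R_{j-1}Eb]\big\|_{L^q}\le\frac{\eta^j}{\sqrt{p+1}}\|a\|_4\|b\|_4\prod_i\|R_i\|\le\eta^j\|a\|_2\|b\|_2\prod_i\|R_i\| .
\end{equation}
Put $R=I-G^\circ/\ell$. Then $\|R\|\le\rho:=1-1/(2K\ell)$, and
\[
P_{x,y}=\sum_{j=0}^k\frac{(-1)^j}{\ell^{j+1}}\sum_{j+m_0+\dots+m_j\le k}x^\top R^{m_0}ER^{m_1}\cdots ER^{m_j}y .
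\]
Without the restriction on $m_0,\dots,m_j$, the $j$th term would be $P_j=(-1)^jx^\top H^\circ(EH^\circ)^jy$. There are $\binom mj$ summands with $j+m_0+\dots+m_j=m$. By \eqref{word}, dropping the restriction therefore changes $U[P_{x,y}]$ in $L^q$ by at most
\[
\frac1\ell\sum_{m>k}\sum_{j=0}^m\binom mj\rho^{m-j}\Big(\frac\eta\ell\Big)^j\le\frac1\ell\sum_{m>k}\Big(1-\frac1{4K\ell}\Big)^m\le4Ke^{-\ell^2/(4K)}\le\frac1N .
\]
Further, \eqref{word} and \eqref{gg} give
\[
\sum_{j=2}^k\|U[P_j]\|_{L^q}\le\frac{C\Lambda}{\sqrt{p+1}}\sum_{j\ge2}(2K\eta)^j\le C\Lambda\ell^{8\beta_0+10}\frac{\sqrt p}N\le\frac{C\Lambda}{\ell^5\sqrt N}.
\]
The constant term $U[P_0]=x^\top H^\circ y$ is handled by \eqref{bias}.

\paragraph{Step 4: the linear term.} We have $P_1=-\sum_{|h|\le p}g^\circ_h(z_{|h|}-\gamma^\circ_{|h|})$. Write $\chi_c$ for the cutoff of a one-point cluster at $c$. Then $-U[P_1]$ is the centered version of
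\[
\frac2{|\cT|}\sum_{s\in\cT}\sum_{c\in\cC}Z_s(\phi_cg^\circ)\overline{Z_s(\chi_c)} .
\]
Also, $X_sZ_s(g^\circ)=2\re Z_s(g^\circ1_{(0,\pi)})\overline{Z_s(1)}$. By \eqref{quad},
\[
\|\re U[P_1]+\LL(g^\circ)\|_{L^q}^2\le\frac{Cq^{12}}{N^2}\iint|D(\omega-\omega')|^2g^\circ(\omega)^2\Big(1_{(0,\pi)}(\omega)-\sum_{c\in\cC}\phi_c(\omega)\chi_c(\omega')\Big)^2 .
\]
The last bracket lies in $[0,1]$. It vanishes if $f^\circ(\omega)=f(\omega)$ and $|\omega-\omega'|\le\pi/n$. Now $\int_{|x|>\pi/n}|D|^2\le Cn$, and
\[
\int_{\{f^\circ\ne f\}}(g^\circ)^2\le6\|g^\circ\|_\infty^2/n\le C(p/n)\|g^\circ\|_2^2 .
\]
The double integral is therefore at most $C(n+Np/n)\Lambda^2\le CN\ell^{-10}\Lambda^2$. Finally, \eqref{Lg} and \eqref{gg} allow us to replace $\LL(g^\circ)$ by $\LL(g)$. Collecting the bounds of the four steps proves the theorem.\hfill\qed

\subsection{Proof of Corollary \ref{cor}}

The polynomials $G_p^{-1}e_0$ and $G_p^{-1}e_p$ are $A_p/M_p$ and $e^{ip\omega}\bar A_p/M_p$. Let $\Delta$ be the vector of errors of $\widetilde H(e_0,e_0)$, $\widetilde H(e_0,e_p)$ and $\bar\gamma_0$. By Theorem~\ref{main}, it equals
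\[
\big(-\LL(|A_p|^2)/M_p^2,\ -\LL(\re e^{-ip\omega}A_p^2)/M_p^2,\ \LL(1)\big)
\]
up to an error $Cq^6\ell^{-5}\Lambda_p/\sqrt N$ in $L^q$. By \eqref{Lg}, the vector $\Delta$ has $L^q$ norm at most $Cq^6\Lambda_p/\sqrt N$.

For $t_0\in[1/K,K]$, the map $t\mapsto1/\max\{t,1/\ell\}$ differs from $1/t_0$ by at most $C\ell|t-t_0|$. It differs from its linearization at $t_0$ by at most $C\ell|t-t_0|^2$. Hence $\widetilde\vartheta_p-\vartheta_p$ equals its linearization in $\Delta$ up to $C\ell^2\|\Delta\|_2^2$. Taking $q=4$, this remainder has $L^2$ norm at most $C\ell^2\Lambda_p^2/N\le C\ell^{-5}\Lambda_p/\sqrt N$. The chain rule and \eqref{inv} identify the linear term as $\LL(g_\vartheta)$. With \eqref{Lg}, this proves the first two claims.

For the last claim, let $q$ be the largest even integer below $\ell$. Then $N^{1/q}\le e^2$, and so $\max_p\|\Delta\|_2/\Lambda_p=O_\Prob(\ell^6/\sqrt N)$. Since $\max_p\Lambda_p\ell^6/\sqrt N\to0$, the claim follows from the local Lipschitz continuity of the maps above.\hfill\qed

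\subsection{Proof of Lemma \ref{bdd}}

Let $T_p(u)$ be multiplication by $u$ followed by projection onto the frequencies $0,\dots,p$, so that $G_p=T_p(f)$. By the theorem of M.~Riesz, its norm on these polynomials with respect to $\|\cdot\|_8$ is at most $C_1\|u\|_\infty$, where $C_1$ is absolute.

By equicontinuity, there is an $m$, common to all of $\mathcal R$, such that the $m$th Fej\'er mean $h$ of $1/f$ satisfies $\|f-1/h\|_\infty\le1/(4C_1^3K)$. Write $h=|b|^2\le K$, where $b$ is a real polynomial of degree at most $m$ with no zeros in the closed unit disc. For $p\ge m$ and $b^\#=e^{i(p+1)\omega}\bar b$, the formula of \citet{GS} reads
\[
T_p(1/h)^{-1}=T_p(b)T_p(\bar b)-T_p(b^\#)T_p(\overline{b^\#}).
\]
This operator has norm at most $2C_1^2K$ with respect to $\|\cdot\|_8$. By a Neumann series, $G_p^{-1}$ has norm at most $4C_1^2K$, and hence $\|A_p\|_8\le4C_1^2K^2$. For $p<m$, use $\|A_p\|_\infty\le\sqrt m\|A_p\|_2\le K\sqrt m$.\hfill\qed

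\subsection{Proof of Theorem \ref{pivot}}

It suffices to prove convergence in distribution along an arbitrary sequence of admissible processes and orders. In this proof, constants may also depend on $\mathcal R$ and $r$. Let $g=g_\vartheta$, so that $\|g\|_4\le C$ by Lemma~\ref{bdd}. Put
\[
\zeta_s=X_sZ_s(g)-\int gf,\qquad \sigma^2=2\int g^2f^2+\cum_4\Big(\int gf\Big)^2 .
\]

\paragraph{Step 1: the variance.} The autocovariances of $(\zeta_s)$ are
\[
f_h\,(g^2f)_h+(gf)_h^2+\cum_4\sum_t\theta_t(g\Theta)_t\theta_{t+h}(g\Theta)_{t+h},\qquad h\in\mathbb Z.
\]
They sum to $\sigma^2$, and the sum of their absolute values is at most $C\|g\|_4^2\le C$. We check that $\sigma^2$ is bounded away from zero.
\begin{itemize}
\item For $\vartheta=M$, we have $\int gf=M_p$, so $\sigma^2\ge(2+\cum_4)M_p^2=\Var(\varepsilon_0^2)M_p^2$.
\item For $\vartheta=S$, we have $\int gf=0$ and $\int g=(\|A_p\|_2^2-S_p)/\gamma_0\ge R_p^2/K$.
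\item For $\vartheta=\kappa$, the identity $G_pA_p=M_pe_0$ gives $\int gf=0$. The $p$th Fourier coefficient of $g$ is $(1-\kappa_p^2)/(2M_p)=1/(2M_{p-1})\ge1/(2K)$.
\end{itemize}

\paragraph{Step 2: the limit.} Let $N_i=\lfloor iN/r\rfloor$. Corollary~\ref{cor} applies to each of the $r$ samples. The sums of the $O(L)$ omitted boundary terms have variance $O(L)=o(N)$. Thus
\[
\frac ir\sqrt N\big(\widetilde\vartheta_p^{(i)}-\vartheta_p\big)=\frac1{\sqrt N}\sum_{s=1}^{N_i}\zeta_s+o_\Prob(1).
\]
Replace $\Theta$ by its Fej\'er mean $\Theta'$ of order $m=\lfloor\sqrt N\rfloor$, keeping $g$ and recentering $\zeta_s$. We have $|\Theta'|^2\le K$, and regularity gives $\|\Theta-\Theta'\|_4\to0$. As in \eqref{quad}, the normalized sums change by at most $C\|g\|_4\|\Theta-\Theta'\|_4=o(1)$ in $L^2$. Also $\sigma^2$ changes by $o(1)$, and the autocovariances remain absolutely summable with the same bound.

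The new sequence is stationary and $m_1$-dependent, where $m_1=2(p+m)=o(N)$. Divide time into blocks of length $m_2=\lfloor\sqrt{m_1N}\rfloor$, separated by gaps of length $m_1$. The gaps and incomplete blocks contribute variance $o(N)$. The block sums are i.i.d.\ with variance $m_2(\sigma^2+o(1))$, and by \eqref{quad} their fourth moments are $O(m_2^2)$. Since $m_2/N\to0$, Lyapunov's theorem gives
\[
\Big(\frac{i\sqrt N}{r\sigma}\big(\widetilde\vartheta_p^{(i)}-\vartheta_p\big)\Big)_{i=1}^r\stackrel d\longrightarrow\big(\mathbb B(i/r)\big)_{i=1}^r .
\]
The continuous mapping theorem and the continuity of the law of $W_r$ complete the proof.\hfill\qed

\subsection{Proof of Corollary \ref{order}}

Apply Corollary~\ref{cor} to the $r$ samples and use Lemma~\ref{bdd}. This shows that
\[
e_N:=\max_{p\le p_N}\max\{|l_p-R_p^2|,|u_p-R_p^2|\}=O_\Prob(\ell^6/\sqrt N).
\]
If $\underline p>p^*$, then $u_{p^*}<\nu\le R^2_{p^*}$. By Theorem~\ref{pivot}, this has probability at most $\alpha/2+o(1)$. If $\overline p<p^*$, then $p^*\ge2$ and $l_{p^*-1}\ge\nu>R^2_{p^*-1}$. This has probability at most $\alpha/2+o(1)$ when $R^2_{p^*-1}\ge\nu/2$, and otherwise it forces $e_N\ge\nu/2$. Finally, for $\underline p\le p<\overline p$, monotonicity gives
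\[
\nu-e_N\le R^2_{\underline p}\le R_p^2\le R^2_{\overline p-1}\le\nu+e_N .\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{lower}}

Consider two centered Gaussian laws whose covariance matrices $\Sigma_0,\Sigma_1$ have spectra in $[1/(2K),K]$. Their Kullback--Leibler divergence is at most $C\|\Sigma_0-\Sigma_1\|_2^2$. If it is bounded, the two-point method \citep[Theorem~2.2]{Tsy} shows that the larger of the two quadratic risks is at least a constant times the squared difference of the parameters.

(a) Let $g=|A_p|^2$ be computed under $f_0$, so that $\|g\|_2=\Lambda_p(f_0)$. Put
\[
f_1=f_0-\frac{g}{4K\sqrt N\,\|g\|_2}.
\]
Since $\|g\|_\infty\le\sqrt{3p}\,\|g\|_2$, the density $f_1$ satisfies the stated bounds. Moreover, $\|\Sigma_0-\Sigma_1\|_2^2\le N\|f_0-f_1\|_2^2\le1$. By \eqref{Mp},
\[
M_p(f_1)\le\int gf_1=M_p(f_0)-\frac{\Lambda_p(f_0)}{4K\sqrt N}.
\]
It remains to check that $\Lambda_p(f_1)\le C\Lambda_p(f_0)$. Let $v_i=T_p(f_i)^{-1}e_0$. Then $\|v_1-v_0\|_2\le2K\|f_0-f_1\|_2\|v_0\|_\infty$, and \eqref{nik} gives $\|v_1-v_0\|_4\le C\sqrt{p/N}\,\|v_0\|_4$. Since both prediction errors lie in $[1/(2K),K]$, the claim follows.

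(b) For these densities, $A_p=1-\rho e^{ip\omega}$, $M_p=S_p=1-\rho^2$ and $\kappa_p=\rho$. The covariance matrix of the sample depends on $\rho$ through $2\max\{N-p,0\}$ entries. Compare $\rho=1/8$ with $\rho=(1+\max\{N-p,1\}^{-1/2})/8$.\hfill\qed

\subsection{Proof of Proposition \ref{plug}}

Here $G_p=I$ and $\widehat M_p=\widehat\gamma_0-\widehat r^\top\widehat G_{p-1}^{-1}\widehat r$, where $\widehat r=(\widehat\gamma_1,\dots,\widehat\gamma_p)^\top$. Also $\widehat\gamma_0=1+O_\Prob(N^{-1/2})$, and
\[
\|\widehat G_{p-1}-I\|\le\sup_\omega\Big|\sum_{|h|\le p}(\widehat\gamma_{|h|}-\gamma_{|h|})e^{ih\omega}\Big| .
\]
For fixed $\omega$, the sum is a centered Gaussian quadratic form. The operator norm and the squared Euclidean norm of its matrix are $O(p/N)$. By Bernstein's inequality for trigonometric polynomials, the supremum is at most twice the maximum over a grid of $O(p)$ points. The Hanson--Wright inequality therefore bounds it by $O_\Prob(\sqrt{p\log N/N})=o_\Prob(1)$.

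For $1\le h\le p$, we have $\gamma_{t+h}\gamma_{t-h}=0$ for all $t$. Hence
\[
\E\widehat\gamma_h^2=N^{-2}\sum_{s,t\le N-h}\gamma_{s-t}^2=\big(1+2\rho^2+O(p/N)\big)/N .
\]
As a function of the sample, $\|\widehat r\|_2=\sup_{\|y\|_2=1}y^\top\widehat r$ has squared gradient norm at most $2N^{-2}\sup_\omega|\sum_{t\le N}X_te^{it\omega}|^2$. This bound has expectation $O(\log N/N)$. The Gaussian Poincar\'e inequality gives $\Var\|\widehat r\|_2=O(\log N/N)=o(p/N)$. Thus $\|\widehat r\|_2^2=(1+2\rho^2+o_\Prob(1))p/N$, and the claim follows because $N^{-1/2}=o(p/N)$.\hfill\qed

\end{document}
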